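\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ot}{\otimes^{\mathrm{L}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}^{\mathrm{L}}}
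\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\kos}{/\!\!/}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Adic reduction to the diagonal and embedding codimension]{Adic reduction to the diagonal for arbitrary complexes and its relation to embedding codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a noetherian ring, and let $A$ be an $\fa$-adically complete noetherian $\K$-algebra with $A/\fa$ essentially of finite type over $\K$. We determine when the formula
$A\ot_{A\hot_{\K}A}(M\hot_{\K}N)\cong\LL_{\fa}(M\ot_A N)$ is valid.
(1) It holds for all bounded above complexes, with no flatness or finite generation assumption.
(2) Suppose that $A$ has finite flat dimension over $\K$, and that $\K$ is quasi-excellent and either is finite dimensional or contains a field. Then it holds for all complexes if and only if $A_{\fp}$ and $\K_{\fp\cap\K}$ have the same embedding codimension for every prime $\fp\not\supseteq\fa$. Over a field, this says that $A$ is regular outside $V(\fa)$.
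We show that none of the hypotheses in (2) can be dropped, and we give an exact criterion which is valid without them. Serre and Shaul proved the formula for flat algebras and finitely generated modules.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings are commutative with identity, and complexes are graded cohomologically. We write $\D(A)$ for the unbounded derived category of a ring $A$. The superscripts $-,+,\mrm{b}$ impose the usual boundedness conditions, and the subscript $\mrm{f}$ means that each cohomology module is finitely generated. The \textbf{embedding codimension} of a noetherian local ring $Q$ is $\codim Q:=\opn{edim}Q-\dim Q$.

\subsection{Completed tensor products and the diagonal}\label{sec:setup}

Let $\K\to A$ be a ring homomorphism, and suppose that $A$ is complete with respect to a finitely generated ideal $\fa$. Let $I\subseteq A\otimes_{\K}A$ be the ideal generated by the two copies of $\fa$. For $M,N\in\D(A)$ put
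\[
M\hot_{\K}N:=\LL_I(M\ot_{\K}N),
\]
where $\LL_I$ is derived completion (see Section \ref{sec:compl}). This is a module over the derived ring $A\hot_{\K}A$, which maps to $A$ by multiplication. Completing the map $M\ot_{\K}N\to M\ot_AN$ and extending scalars, one gets a comparison map
\begin{equation}\label{eqn:theta}
\theta_{M,N}\colon A\ot_{A\hot_{\K}A}(M\hot_{\K}N)\longrightarrow\LL_{\fa}(M\ot_AN).
\end{equation}
\textbf{Adic reduction to the diagonal} is the assertion that $\theta_{M,N}$ is an isomorphism.

Serre \cite[Section V.B.2]{Se} proved this, for use in intersection theory, when $A$ is a power series ring over a field or a discrete valuation ring and $M,N$ are finitely generated modules. The most general result that we know of is due to Shaul \cite[Theorem 4.1]{Sh1}. Call $(A,\fa)$ \textbf{formally essentially of finite type} over a noetherian ring $\K$ if $A$ is noetherian and $\fa$-adically complete, and $A/\fa$ is essentially of finite type over $\K$. If $A$ is moreover flat, then $A\hot_{\K}A$ is the usual completed tensor product. In that case Shaul showed that the two sides of (\ref{eqn:theta}) are isomorphic for $M,N\in\D^-_{\mrm{f}}(A)$. For other complexes he obtained an isomorphism only after applying $\LL_{\fa}$ to the left side, or $\mrm{R}\Gamma_{\fa}$ to both sides.

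\subsection{Two questions about the comparison map}\label{sec:quest}

Assume that $\K$ is noetherian and that $(A,\fa)$ is formally essentially of finite type over $\K$.

\subsubsection{Infinitely generated modules}

Is the additional completion needed when the modules $M,N$ are not finitely generated, and is flatness needed? Theorem \ref{thm:bounded} shows that neither is: $\theta_{M,N}$ is an isomorphism for all $M,N\in\D^-(A)$. The finiteness condition on $A/\fa$ cannot be omitted (Example \ref{exa:CQ}).

\subsubsection{Unbounded complexes}

Ordinary reduction to the diagonal holds for all complexes. Is the same true of the adic version? In general it is not. It fails, for instance, for a field $\K$ and
\[
A=\K[[x,y]]/(x^2),\quad\fa=(x,y),\quad N=A/(x),\quad M=\bigoplus_{m\ge1}N[-2m].
\]
So one has to ask for which algebras it is true, and our main results answer this.

Suppose that $A$ has finite flat dimension over $\K$. Then Lech's inequality
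\begin{equation}\label{eqn:lech}
\codim\K_{\fp\cap\K}\le\codim A_{\fp}
\end{equation}
holds at every prime $\fp$ of $A$; see \cite{Le} for flat maps and \cite[Theorem 3.4]{Ma} in general. Suppose also that $\K$ is quasi-excellent, and that it has finite Krull dimension or contains a field. We prove in Corollary \ref{cor:main} that \emph{$\theta_{M,N}$ is an isomorphism for all $M,N\in\D(A)$ if and only if \textup{(\ref{eqn:lech})} is an equality at every prime outside $V(\fa)$.} This is weaker than smoothness outside $V(\fa)$: it holds for $\mathbb{Z}\to\mathbb{Z}[\sqrt{-1}][[t]]$ with $\fa=(t)$.

Over an arbitrary noetherian ring $\K$, a codimension condition still decides the case where $M$ is arbitrary and $N\in\Dbf(A)$ (Theorem \ref{thm:finite}). When both complexes are arbitrary, the exact condition is a uniform bound on the generation of perfect complexes (Theorem \ref{thm:all}). The latter condition is strictly stronger, even for flat maps of excellent regular rings of infinite dimension (Theorem \ref{thm:counter}). For algebras of infinite flat dimension we also have an exact criterion (Theorem \ref{thm:tame}), but we do not know how to express it in terms of the local rings of $A$.

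\subsection{The cone of the comparison map}

The proof in \cite{Sh1} passes from complete complexes to torsion complexes by the MGM equivalence. The cone of $\theta_{M,N}$ is invisible to both $\LL_{\fa}$ and $\mrm{R}\Gamma_{\fa}$, so another method is required. In Section \ref{sec:cone} we replace $\K\to A$ by a surjection $P\to A$, and write this cone as a colimit of complete complexes. This settles the first question. In Section \ref{sec:tame} we translate the vanishing of the colimit into a uniform annihilation property. Section \ref{sec:main} relates that property to embedding codimension, and answers the second question. Section \ref{sec:exa} shows that the hypotheses are needed.

\section{Preliminaries}

\subsection{Derived completion}\label{sec:compl}

A \textbf{derived ring} is a connective $E_\infty$-algebra over $\mathbb{Z}$. Rings and non-positive commutative DG rings are examples, and they retain their usual derived categories and derived tensor products. We view $\D(R)$ as a stable $\infty$-category, so that cones and colimits are functorial. For $a\in\HH^0(R)$ let $X\kos a$ be the cone of multiplication by $a$ on $X$. For a finite sequence $\mathbf{a}$, define $X\kos\mathbf{a}$ by iteration.

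Let $I\subseteq\HH^0(R)$ be generated by $\mathbf{a}=(a_1,\dots,a_r)$. We use the following standard properties of derived completion $X\to\LL_I(X)$; see \cite[Section 7.3]{Lu} and \cite{PSY}, and \cite{Sh3} for a treatment by DG rings. We call $X$ \textbf{complete} if this map is an isomorphism.

\begin{enumerate}
\item[(C1)] The functor $\LL_I$ is exact and lax symmetric monoidal, so $\LL_I(X)$ is a module over the derived ring $\LL_I(R)$. It preserves $\D^{\le n}(R)$. It commutes with tensoring by a perfect module, and with restriction of scalars along $R\to R'$, where $R'$ carries the extended ideal.
\item[(C2)] A morphism $f$ is an \textbf{$I$-equivalence} if $f\kos\mathbf{a}$ is an isomorphism; equivalently, if $\LL_I(f)$ is an isomorphism. The map $X\to\LL_I(X)$ is an $I$-equivalence with complete target. If $X\kos\mathbf{a}=0$ and each element of $\HH^*(X)$ is killed by a power of $I$, then $X=0$.
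\item[(C3)] If $R$ is a ring, then $\LL_I=\opn{Hom}_R(\opn{Tel}(R;\mathbf{a}),-)$, where $\opn{Tel}(R;\mathbf{a})$ is a complex of free modules in degrees $0,\dots,r$. By the ghost lemma \cite{Ch}, if $f$ is a composite of $r+1$ maps that vanish on cohomology, then $\LL_I(f)$ vanishes on cohomology.
\item[(C4)] If $R$ is a ring and $I$ is weakly proregular (for example, if $R$ is noetherian or $\mathbf{a}$ is a regular sequence), then $\LL_I$ is the left derived functor of adic completion. In particular $\LL_I(R^{(\mathbb{N})})$ is the module of null sequences in $\widehat{R}$. If $R$ is noetherian and complete, then all objects of $\D_{\mrm{f}}(R)$ are complete.
\end{enumerate}

In the setting of \cite[Theorem 4.1]{Sh1}, the ideal $I$ of $R=A\otimes_{\K}A$ is weakly proregular by \cite[Theorem 2.6]{Sh2}. Hence $A\hot_{\K}A$ is the ring $\widehat{R}$. Moreover $M\hot_{\K}N$ is the complex denoted there by $\mrm{L}\widehat{\Lambda}_I(M\ot_{\K}N)$, since both are the completion of $\widehat{R}\ot_R(M\ot_{\K}N)$ in $\D(\widehat{R})$.

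\subsection{Presentations}\label{sec:pres}

Let $(A,\fa)$ be formally essentially of finite type over a noetherian ring $\K$. Choose a localization $S$ of a polynomial ring $\K[x_1,\dots,x_n]$ and a $\K$-algebra map $S\to A$, such that $S\to A/\fa$ is surjective and its kernel $\fb$ generates $\fa$. This is possible: lift to $A$ the generators of a finite type algebra of which $A/\fa$ is a localization, add generators of $\fa$, and invert all polynomials which become units in $A$. Let $P$ be the $\fb$-adic completion of $S$. The induced map $P\to A$ is surjective, and we call
\[
A=P/J
\]
a \textbf{presentation} of $A$. For a prime $\fp$ of $A$, we write $P_{\fp}$ for the localization of $P$ at the preimage of $\fp$. Presentations play the role of the Cohen factorizations of \cite{AFH}, and the next lemma is standard.

\begin{lem}\label{lem:pres}
\leavevmode
\begin{enumerate}
\item If $A$ has finite flat dimension over $\K$, then $\opn{pd}_PA<\infty$.
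\item A flat local map of noetherian local rings with regular closed fibre preserves embedding codimension.
\item If $\K$ is a G-ring, then $\codim P_{\fp}=\codim\K_{\fp\cap\K}$ for every prime $\fp$ of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\fm$ be a maximal ideal of $P$, and let $\fq=\fm\cap\K$. As $\fm\supseteq\fb P$, the rings $P_{\fm}$ and $S_{\fm\cap S}$ have the same completion. So the closed fibre $\bar{P}$ of the flat map $\K_{\fq}\to P_{\fm}$ is regular, and
$A\ot_P\kappa(\fm)\cong(A_{\fm}\ot_{\K}\kappa(\fq))\ot_{\bar{P}}\kappa(\fm)$
is bounded. Thus the finitely generated $P$-module $A$ has finite projective dimension locally, and hence globally.

(2) Let $Q\to Q'$ be the map, and let $y_1,\dots,y_d\in Q'$ lift a regular system of parameters of the fibre. These are part of a minimal generating set of the maximal ideal. The ring $Q'/(y_1,\dots,y_d)$ is flat over $Q$ and its maximal ideal is extended from $Q$, so it has the same embedding dimension as $Q$. Hence both $\opn{edim}$ and $\dim$ increase by $d$ from $Q$ to $Q'$.

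(3) The map $S\to P$ is regular by \cite[Theorems 77 and 79]{Mat}. So $\K\to P$ is regular, and (2) applies.
\end{proof}

\subsection{Embedding codimension}

The following lemma is a form of Nagata's change of rings theorem \cite[Section 27]{Na}; compare Levin's large homomorphisms \cite{Lev}.

\begin{lem}\label{lem:local}
Let $(Q,\fn,k)$ be a noetherian local ring, and let $\bar{Q}=Q/J\ne0$ have finite projective dimension over $Q$. Then $\codim\bar{Q}=\codim Q$ if and only if $J\cap\fn^2=\fn J$. In this case $k$ is a direct summand of $\bar{Q}\ot_Qk$ in $\D(\bar{Q})$.
\end{lem}
\begin{proof}
A nonzero ideal of finite projective dimension contains a regular element \cite[Corollary 1.4.7]{BH}. So if $J\not\subseteq\fn^2$, prime avoidance gives a regular element $x\in J\setminus\fn^2$. Put $Q'=Q/(x)$, so that $\codim Q'=\codim Q$. The complex $Q'\ot_Qk$ is the cone of $\fn/x\fn\to Q'$. The kernel $xQ/x\fn\cong k$ of this map is a direct summand of $\fn/x\fn$, because $x\notin\fn^2$. Therefore $Q'\ot_Qk\cong k\oplus k[1]$ in $\D(Q')$. It follows that $\bar{Q}\ot_{Q'}k$ is a direct summand of $\bar{Q}\ot_Qk$ in $\D(\bar{Q})$, and in particular $\opn{pd}_{Q'}\bar{Q}<\infty$.

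Repeating this step, we find a regular sequence $\mathbf{x}$ in $J$, linearly independent modulo $\fn^2$, with the following properties. The ring $Q''=Q/(\mathbf{x})$ has the same embedding codimension as $Q$; the complex $\bar{Q}\ot_{Q''}k$ is a summand of $\bar{Q}\ot_Qk$; and $J\subseteq(\mathbf{x})+\fn^2$. If $J=(\mathbf{x})$, then both conditions and the last assertion hold. Otherwise $J/\fn J\to\fn/\fn^2$ is not injective, by Nakayama's lemma. Moreover $JQ''$ then contains a regular element, so $\dim\bar{Q}<\dim Q''$, while $\opn{edim}\bar{Q}=\opn{edim}Q''$. Thus both conditions fail.
\end{proof}

\section{The cone of the comparison map and bounded above complexes}\label{sec:cone}

We begin with the formal part of the theory, which needs no hypothesis on $\K\to A$. The analogous fact for Hochschild cohomology is proved in \cite{Sh3}.

\begin{prop}\label{prop:equiv}
Let $\K\to A$ be any ring homomorphism, with $A$ complete with respect to a finitely generated ideal $\fa$. Then $\theta_{M,N}$ is an $\fa$-equivalence for all $M,N\in\D(A)$. Hence it is an isomorphism if and only if its source is complete.
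\end{prop}
\begin{proof}
Put $R=A\ot_{\K}A$, $\widehat{R}=\LL_I(R)$ and $X=M\ot_{\K}N$. The map $\widehat{R}\ot_RX\to\LL_I(X)$ is an $I$-equivalence, because the maps from $X$ to both sides are. Applying $A\ot_{\widehat{R}}-$ gives an $\fa$-equivalence from $A\ot_RX=M\ot_AN$ to the source of $\theta_{M,N}$. Its composite with $\theta_{M,N}$ is the completion map, so both claims follow from (C2).
\end{proof}

In particular, if $\theta_{M,N}$ is not an isomorphism, then the two sides of (\ref{eqn:theta}) are not isomorphic at all.

\emph{From here to the end of Section \ref{sec:main}, the ring $\K$ is noetherian, $(A,\fa)$ is formally essentially of finite type over $\K$, and $A=P/J$ is a presentation}, with $S$ and $\fb$ as in Section \ref{sec:pres}. We write $\LL$ for $\LL_{\fb}$; on $\D(A)$ this is $\LL_{\fa}$. Put
\[
E:=A\ot_PA.
\]
Then $\HH^0(E)=A$, and each $\HH^i(E)$ is a finitely generated $A$-module. So $E$ is complete by (C4).

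\begin{lem}\label{lem:reduce}
The map $\theta_{M,N}$ is isomorphic to the natural map
\[
A\ot_E\LL(M\ot_PN)\longrightarrow\LL\bigl(A\ot_E(M\ot_PN)\bigr)=\LL(M\ot_AN).
\]
\end{lem}
\begin{proof}
Keep the notation $R,\widehat{R},X$ of the last proof, and let $R'=A\ot_SA$. The Koszul complex on the elements $x_i\otimes1-1\otimes x_i$ resolves $S$ over $S\otimes_{\K}S$. Hence $R'=S\ot_{S\otimes_{\K}S}R$ is a perfect $R$-module. We have $R'\ot_RX=M\ot_SN$, and $I$ and $\fb$ generate the same ideal of $\HH^0(R')$.

The map $P\ot_SN\to N$ is a $\fb$-equivalence, being left inverse to the $\fb$-equivalence $N\to P\ot_SN$. Applying $M\ot_P-$, we see that $M\ot_SN\to M\ot_PN$ is a $\fb$-equivalence. So by (C1) and (C2) the natural map
\[
R'\ot_R\LL_I(X)\longrightarrow\LL(M\ot_PN)
\]
is an isomorphism. For $M=N=A$ it is an isomorphism of derived rings $R'\ot_R\widehat{R}\cong E$, compatible with the maps to $A$. For general $M,N$ it therefore reads $E\ot_{\widehat{R}}\LL_I(X)\cong\LL(M\ot_PN)$, compatibly with the maps to $\LL(M\ot_AN)$. Now apply $A\ot_E-$.
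\end{proof}

Next we construct a sequence in $\D(E)$,
\[
A=C_{-1}\to C_0\to C_1\to\cdots,
\]
where $C_m$ has finitely generated cohomology modules, concentrated in degrees $\le-m-1$. Given $C_{m-1}$, choose a map to it from a finite direct sum of copies of $E[m]$ which is surjective on $\HH^{-m}$, and let $C_m$ be its cone. Define $F_m$ by the triangle
\begin{equation}\label{eqn:tri}
F_m\to A\to C_m.
\end{equation}
Then $F_{-1}=0$, and the cone of $F_{m-1}\to F_m$ is a finite direct sum of copies of $E[m]$. Thus $F_m$ is perfect over $E$. Also $\colim C_m=0$, so $\colim F_m=A$. For $M,N\in\D(A)$ put
\[
C_m(M,N):=C_m\ot_E(M\ot_PN)\cong M\ot_AC_m\ot_AN,
\]
where $A$ acts on $C_m$ through the two maps $A\to E$. Both actions induce the same $A$-module structure on cohomology. Note that $C_{-1}(M,N)=M\ot_AN$.

\begin{prop}\label{prop:cone}
For all $M,N\in\D(A)$ there is an isomorphism in $\D(E)$
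\[
\opn{cone}(\theta_{M,N})\cong\colim_m\LL\bigl(C_m(M,N)\bigr).
\]
\end{prop}
\begin{proof}
Let $Y=M\ot_PN$. Since each $F_m$ is perfect,
\[
A\ot_E\LL(Y)\cong\colim_mF_m\ot_E\LL(Y)\cong\colim_m\LL(F_m\ot_EY).
\]
By naturality, this identifies the map of Lemma \ref{lem:reduce} with the colimit of the maps $\LL(F_m\ot_EY)\to\LL(A\ot_EY)$. Their cones are the complexes $\LL(C_m(M,N))$.
\end{proof}

This answers the first question of Section \ref{sec:quest}.

\begin{thm}\label{thm:bounded}
Let $(A,\fa)$ be formally essentially of finite type over a noetherian ring $\K$. Then for all $M,N\in\D^-(A)$ the map $\theta_{M,N}$ is an isomorphism
\[
A\ot_{A\hot_{\K}A}(M\hot_{\K}N)\cong\LL_{\fa}(M\ot_AN).
\]
\end{thm}
\begin{proof}
We may assume that $M,N\in\D^{\le0}(A)$. By (C1), $\LL(C_m(M,N))$ has cohomology only in degrees $\le-m-1$. So the colimit in Proposition \ref{prop:cone} is zero.
\end{proof}

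\begin{rem}
After Lemma \ref{lem:reduce}, this is an instance of the familiar principle that tensoring with a pseudo-coherent module commutes with completion of bounded above complexes. If $M,N\in\D^-_{\mrm{f}}(A)$ then $M\ot_AN$ is complete, so Theorem \ref{thm:bounded} contains part (3) of \cite[Theorem 4.1]{Sh1}. Part (2) of that theorem is contained in Proposition \ref{prop:equiv}, and part (1) follows on applying $\mrm{R}\Gamma_{\fa}$ and using \cite[Section 3]{Sh1}.
\end{rem}

\section{Tame complexes}\label{sec:tame}

By a \textbf{bound} we mean a function $\nu\colon\{-1,0,1,\dots\}\to\{1,2,\dots\}$ with $\nu(j)\ge j$. A complex $N\in\D(A)$ is \textbf{$\nu$-tame} if, for every $j\ge-1$ and every $M\in\D(A)$, the image of
\[
\HH^*\bigl(C_j(M,N)\bigr)\longrightarrow\HH^*\bigl(C_{\nu(j)}(M,N)\bigr)
\]
is killed by $\fa^{\nu(j)}$. This condition weakens as $\nu$ grows. We call $N$ \textbf{tame} if it is $\nu$-tame for some $\nu$.

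\begin{lem}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item The $\nu$-tame complexes include all complexes of $A/\fa$-modules. They are closed under shifts, direct sums, direct summands, filtered colimits, and the functors $-\ot_PV$ for $V\in\D(P)$.
\item Let $N'\to N\to N''$ be a triangle in which $N'$ is $\nu'$-tame and $N''$ is $\nu''$-tame. Then $N$ is $\nu$-tame for $\nu(j)=\nu''(j)+\nu'(\nu''(j))$.
\item If $\opn{pd}_PA<\infty$, then $A$ is tame.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The last claim follows from $C_j(M,N\ot_PV)\cong C_j(M\ot_PV,N)$. The others are immediate.

(2) Let $n=\nu''(j)$, $\alpha\in\fa^n$ and $z\in\HH^*(C_j(M,N))$. The image of $\alpha z$ in $\HH^*(C_n(M,N))$ comes from $\HH^*(C_n(M,N'))$. So its image at stage $\nu'(n)$ is killed by $\fa^{\nu'(n)}$.

(3) We have $C_j(M,A)=M\ot_AC_j$. By hypothesis $E$ is perfect over $A$, and hence so is $C_j$. Since $\colim C_m=0$, the map $C_j\to C_m$ is zero in $\D(A)$ for large $m$.
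\end{proof}

The next lemma is our tool for showing that $\theta_{M,N}$ is not an isomorphism.

\begin{lem}\label{lem:diagonal}
Fix $j\ge-1$ and $a\in\fa$. Suppose that for all large $m$ we are given $M_m,N_m\in\Dbf(A)$ and $z_m\in\HH^0(C_j(M_m,N_m))$, such that $a^mz_m$ has nonzero image in $\HH^0(C_m(M_m,N_m))$. Let $M=\bigoplus_mM_m$, and let $N$ be a complex having each $N_m$ as a direct summand. Then $\theta_{M,N}$ is not an isomorphism.
\end{lem}
\begin{proof}
The direct sum of the maps $A\xrightarrow{z_m}C_j(M_m,N_m)\to C_j(M_m,N)$ is a map $\bigoplus_mA\to C_j(M,N)$. Complete it, and let $\xi\in\HH^0(\LL(C_j(M,N)))$ be the image of the null sequence $(a^m)_m$.

The complex $C_m(M_m,N_m)$ has finitely generated cohomology modules, so it is complete. The map
\[
\LL(C_j(M,N))\to\LL(C_m(M,N))\to\LL(C_m(M_m,N_m))=C_m(M_m,N_m),
\]
in which the second arrow is given by the projections, sends $\xi$ to the image of $a^mz_m$. Thus $\xi$ is nonzero at every stage of the colimit in Proposition \ref{prop:cone}, and so it is nonzero in the colimit.
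\end{proof}

\begin{thm}\label{thm:tame}
Let $(A,\fa)$ be formally essentially of finite type over a noetherian ring $\K$.
\begin{enumerate}
\item If $N$ is tame, then $\theta_{M,N}$ is an isomorphism for all $M\in\D(A)$.
\item The map $\theta_{M,N}$ is an isomorphism for all $M,N\in\D(A)$ if and only if there is a bound $\nu$ for which all perfect complexes are $\nu$-tame.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\fb$ be generated by $r$ elements, and let $b\in\fb$. Given $j_0\ge-1$, put $j_{s+1}=\nu(j_s)$. Each map $C_{j_s}(M,N)\to C_{j_{s+1}}(M,N)$ vanishes on cohomology after multiplication by a power of $b$. By (C3), applied over $P$, a power of $b$ kills the map
\[
\HH^*\bigl(\LL(C_{j_0}(M,N))\bigr)\to\HH^*\bigl(\LL(C_{j_{r+1}}(M,N))\bigr).
\]
By Proposition \ref{prop:cone}, each cohomology class of the cone of $\theta_{M,N}$ is then killed by a power of $\fb$. Since $\theta_{M,N}$ is a $\fb$-equivalence, the cone is zero by (C2).

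(2) Every complex is a filtered colimit of perfect ones. So if all perfect complexes are $\nu$-tame then all complexes are, and (1) applies.

Conversely, suppose that $\theta_{M,N}$ is always an isomorphism. Fix $j$ and $a\in\fa$. By Lemma \ref{lem:diagonal} there is $m\ge\max(j,1)$ such that $a^m$ kills the map $\HH^0(C_j(M,N))\to\HH^0(C_m(M,N))$ for all perfect $M,N$. Shifting $M$ gives the same in every degree, and passing to filtered colimits gives it for every $M$. Letting $a$ run through a finite generating set of $\fa$, we obtain a suitable value $\nu(j)$.
\end{proof}

\section{Unbounded complexes and embedding codimension}\label{sec:main}

We turn to the second question of Section \ref{sec:quest}. The first step is an obstruction coming from relations of $A$ that lie in the square of an ideal. Such relations also underlie Hochster's obstruction to lifting cyclic modules \cite{Ho2}.

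\begin{prop}\label{prop:obstruction}
Let $a\in\fa$. Suppose that for each $m\ge1$ we are given an ideal $\fc_m\supseteq J$ of $P$, an element $h_m\in J\cap\fc_m^2$, and a $P$-linear map $\phi_m\colon J\to B_m:=P/\fc_m$, such that
\[
\bigl(a\,\phi_m(h_m)\bigr)^m\ne0\quad\text{in }B_m.
\]
Let $M=\bigoplus_{m\ge1}B_m[-2m]$, and let $N\in\D(A)$ have each $B_m$ as a direct summand. Then $\theta_{M,N}$ is not an isomorphism.
\end{prop}
\begin{proof}
Fix $m$, and omit it from $\fc_m,h_m,\phi_m,B_m$. Applying $A\ot_E-$ to the multiplication $B\ot_PB\to B$ gives a map
\[
\varepsilon\colon C_{-1}(B,B)=B\ot_AB\longrightarrow A\ot_EB.
\]
It suffices to find $z\in\HH^{-2m}(B\ot_AB)$ with $a^m\varepsilon(z)\ne0$. Indeed, $F_m\ot_EB$ has cohomology only in degrees $-m,\dots,0$. So by (\ref{eqn:tri}) the map $\HH^{-2m}(A\ot_EB)\to\HH^{-2m}(C_m\ot_EB)$ is injective. Then $a^mz$ has nonzero image in $\HH^{-2m}(C_m(B,B))$, and Lemma \ref{lem:diagonal} applies with $j=-1$.

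Let $D=A\ot_PB$. We have $A\ot_ED\cong B$ and $B\ot_PB\cong B\ot_AD$. These isomorphisms identify $\varepsilon$ with the change of rings map
\[
B\ot_AB\longrightarrow B\ot_DB
\]
along the inclusion $A\to D$ of the first factor.

We compute with Tate's adjunction of exterior and divided power variables \cite[Section 6.1]{Av}. Let $\tilde{A}\to A$ be a DG algebra resolution by free $P$-modules with $\tilde{A}^0=P$, so that $D=\tilde{A}\otimes_PB$. Let $L=B\oplus B\tau$ be the exterior algebra on a generator of degree $-1$, with zero differential. Define $\psi\colon\tilde{A}\to L$ to be the projection in degree $0$, the map $y\mapsto\phi(dy)\tau$ in degree $-1$, and zero in lower degrees. This is a map of DG $P$-algebras, and it factors through $D$ compatibly with the maps to $B$.

The DG algebra $V=L\langle W\rangle$, with $\deg W=-2$ and $dW=\tau$, is a semi-free resolution of $B$ over $L$. Hence $\HH^{-2m}(B\ot_LB)$ is the free $B$-module on the divided power $W^{(m)}$.

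Write $h=\sum_{i=1}^su_iv_i$ with $u_i,v_i\in\fc$, and choose $T\in\tilde{A}^{-1}$ with $dT=h$. Adjoin variables $e_i$ of degree $-1$ and $w$ of degree $-2$ to form
\[
U=\tilde{A}\langle e_1,\dots,e_s,w\rangle,\qquad de_i=v_i,\qquad dw=T-\sum_iu_ie_i.
\]
The rules $e_i\mapsto0$ and $w^{(n)}\mapsto\phi(h)^nW^{(n)}$ extend $\psi$ to a map of DG algebras $U\to V$. The complex $B\otimes_{\tilde{A}}U$ has zero differential. As $U$ is semi-free over $\tilde{A}$, we obtain maps
\[
B\otimes_{\tilde{A}}U\longrightarrow B\ot_{\tilde{A}}V=B\ot_AB\longrightarrow B\otimes_LV=B\ot_LB.
\]
The second one is change of rings along $\psi$, so it factors through $\varepsilon$. Let $z$ be the image of $w^{(m)}$ under the first. Then $a^mz$ maps to $(a\phi(h))^mW^{(m)}\ne0$, and so $a^m\varepsilon(z)\ne0$.
\end{proof}

For the opposite direction, we build complexes over $A$ out of those extended from $P$. Let $\cS_1\subseteq\D(A)$ consist of the direct summands of the complexes
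\[
(A\ot_PV)\oplus W,\qquad V\in\D(P),\quad W\in\D(A/\fa).
\]
Let $\cS_{n+1}$ consist of the direct summands of complexes $Y$ that fit in a triangle $Y'\to Y\to Y''$ with $Y'\in\cS_n$ and $Y''\in\cS_1$. By the octahedral axiom, an extension of objects of $\cS_n$ and $\cS_{n'}$ lies in $\cS_{n+n'}$. Lemma \ref{lem:closure} shows:
\begin{equation}\label{eqn:Sn}
\text{if }\opn{pd}_PA<\infty\text{, then for each }n\text{ the objects of }\cS_n\text{ are tame with a common bound.}
\end{equation}

\begin{lem}\label{lem:factor}
Let $g\in A$ and $N\in\D(A)$. If $g\cdot1_N$ factors through an object of $\cS_n$, and $N\kos g\in\cS_{n'}$, then $N\in\cS_{n+n'}$.
\end{lem}
\begin{proof}
Write $g\cdot1_N=\beta\alpha$ with $\alpha\colon N\to Y$ and $Y\in\cS_n$. The cone $Z$ of $(g,\alpha)\colon N\to N\oplus Y$ fits in a triangle $Y\to Z\to N\kos g$. The map $(1_N,-\beta)\colon N\oplus Y\to N$ factors through $Z$, so $N$ is a direct summand of $Z$.
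\end{proof}

\begin{prop}\label{prop:generation}
Suppose that $\opn{pd}_PA<\infty$, and that $\codim A_{\fp}=\codim P_{\fp}$ for all primes $\fp\not\supseteq\fa$. Then $\Dbf(A)\subseteq\bigcup_n\cS_n$.
\end{prop}
\begin{proof}
The union is a thick subcategory. By prime filtrations and noetherian induction, it is enough to show that it contains $B=A/\fp$ for a prime $\fp$, assuming that it contains $B/gB$ for all $g\notin\fp$. If $\fp\supseteq\fa$, then $B\in\cS_1$.

Otherwise, by Lemma \ref{lem:local}, $B_{\fp}$ is a direct summand of $(A\ot_PB)_{\fp}$ in $\D(A_{\fp})$. Both $B$ and $A\ot_PB$ lie in $\Dbf(A)$, where morphisms commute with localization. Clearing denominators, we get maps $B\to A\ot_PB\to B$ whose composite is multiplication by some $g\notin\fp$. Since $B\kos g\cong B/gB$, Lemma \ref{lem:factor} finishes the proof.
\end{proof}

\begin{thm}\label{thm:finite}
Let $(A,\fa)$ be formally essentially of finite type and of finite flat dimension over a noetherian ring $\K$, and let $A=P/J$ be a presentation. The following are equivalent:
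\begin{enumerate}
\item $\theta_{M,N}$ is an isomorphism for all $M\in\D(A)$ and $N\in\Dbf(A)$.
\item $\theta_{M,N}$ is an isomorphism for all $M\in\D^+_{\mrm{f}}(A)$ and all cyclic modules $N$.
\item $\codim A_{\fp}=\codim P_{\fp}$ for all primes $\fp\not\supseteq\fa$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:pres} we have $\opn{pd}_PA<\infty$. So (3) implies (1) by Proposition \ref{prop:generation}, (\ref{eqn:Sn}) and Theorem \ref{thm:tame}(1). Clearly (1) implies (2).

Suppose that (3) fails at $\fp$. Let $\fc\subseteq P$ be the preimage of $\fp$, and let $B=A/\fp$. By Lemma \ref{lem:local}, some $h\in J\cap\fc^2$ has nonzero image in $J\otimes_P\kappa(\fp)$. Choose a linear form on this vector space that does not kill $h$, and clear denominators. This gives $\phi\colon J\to B$ with $\phi(h)\ne0$. Choose $a\in\fa\setminus\fp$. As $B$ is a domain, $a\phi(h)$ is not nilpotent. By Proposition \ref{prop:obstruction}, (2) fails for $M=\bigoplus_{m\ge1}B[-2m]$ and $N=B$.
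\end{proof}

To let both complexes vary freely, we use three known results on quasi-excellent rings.
\begin{enumerate}
\item[(E1)] If a noetherian ring $A$ is $\fa$-adically complete and $A/\fa$ is quasi-excellent, then $A$ is quasi-excellent (Nishimura--Nishimura and Gabber; see \cite[Main Theorem 1]{KS}).
\item[(E2)] If $A$ is quasi-excellent of finite Krull dimension, then there is $G\in\Dbf(A)$ from which all objects of $\Dbf(A)$ are obtained by shifts, finite sums, summands and a uniformly bounded number of extensions (Aoki \cite[Main Theorem]{Ao}).
\item[(E3)] If $A$ is quasi-excellent, then there is a finite type $A$-algebra $Q$ which is a regular ring and generates $\D(A)$ as a thick tensor ideal. Indeed, Gabber's weak local uniformization \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO} gives a regular affine h-cover, and every h-cover has this generation property by \cite[Proposition 11.25]{BS}. The idea of combining these two theorems is taken from \cite{Ao}.
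\end{enumerate}

\begin{thm}\label{thm:all}
Let $(A,\fa)$ be formally essentially of finite type and of finite flat dimension over a noetherian ring $\K$, and let $A=P/J$ be a presentation. Consider the conditions:
\begin{enumerate}
\item $\theta_{M,N}$ is an isomorphism for all $M,N\in\D(A)$.
\item For some $n$, every perfect complex over $A$ lies in $\cS_n$.
\item $\codim A_{\fp}=\codim P_{\fp}$ for all primes $\fp\not\supseteq\fa$.
\end{enumerate}
Then \textup{(1)} and \textup{(2)} are equivalent, and they imply \textup{(3)}. All three are equivalent if $A/\fa$ is quasi-excellent and, in addition, $\dim A/\fa<\infty$ or $\K$ contains a field.
\end{thm}
\begin{proof}
Condition (2) implies (1) by (\ref{eqn:Sn}) and Theorem \ref{thm:tame}(2), and (1) implies (3) by Theorem \ref{thm:finite}.

\emph{Proof that \textup{(1)} implies \textup{(2)}.}
Let $\nu$ be as in Theorem \ref{thm:tame}(2), and put $m=\nu(-1)$. For a perfect complex $N$, the triangle (\ref{eqn:tri}) gives a triangle
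\[
F_m\ot_AN\to N\xrightarrow{\chi}C_m\ot_AN
\]
in $\D(A)$. Its first term lies in $\cS_{m+1}$, because $E\ot_AN=A\ot_PN$. Taking $M=\mrm{R}\opn{Hom}_A(N,A)$ in the definition of tameness, we find that $\fa^m\chi=0$. So for each $a\in\fa$, the map $a^m\cdot1_N$ factors through an object of $\cS_{m+1}$.

Let $a_1,\dots,a_r$ generate $\fa$. The Koszul complex $A\kos(a_1^m,\dots,a_r^m)$ is an iterated extension of finitely many shifts of $A/\fa$-modules, say $l$ of them. Hence $N\kos(a_1^m,\dots,a_r^m)\in\cS_l$ for every $N$. Apply Lemma \ref{lem:factor} to the perfect complexes $N\kos(a_1^m,\dots,a_i^m)$ for $i=r-1,\dots,0$. This gives $N\in\cS_{r(m+1)+l}$, and the index does not depend on $N$.

For the rest of the proof assume (3), and assume that $A/\fa$ is quasi-excellent. Then $A$ is quasi-excellent by (E1).

\emph{The case $\dim A/\fa<\infty$.}
As $\fa$ lies in the Jacobson radical, $A$ has finite dimension. The complex $G$ of (E2) lies in some $\cS_n$ by Proposition \ref{prop:generation}. Therefore $\Dbf(A)\subseteq\cS_{n'}$ for some $n'$, and (2) holds.

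\emph{The case where $\K$ contains a field.}
We show that every complex is tame, which gives (1). Let $Q$ be as in (E3). The complexes of $Q$-modules generate a thick subcategory of $\D(A)$ which is a tensor ideal, and is therefore all of $\D(A)$. Since tame complexes form a thick subcategory, it suffices to treat $N\in\D(Q)$.

Write $Q$ as a quotient of $A'=A[y_1,\dots,y_s]$, and let $P'=P[y_1,\dots,y_s]$. The definition of tameness, Lemma \ref{lem:closure} and Proposition \ref{prop:generation} make no use of completeness. So they apply to the surjection $P'\to A'$ and the ideal $\fa A'$, with $C'_m=C_m\otimes_PP'$ in place of $C_m$. The hypotheses of Proposition \ref{prop:generation} are inherited, by flat base change and Lemma \ref{lem:pres}(2). Hence $Q$ is $\nu$-tame over $A'$ for some $\nu$.

Fix a maximal ideal of $Q$, and let $\widehat{P}\to\widehat{Q}$ be the corresponding surjection between the completed local rings of $P'$ and $Q$. These rings contain a field and $\widehat{Q}$ is regular. So a coefficient field of $\widehat{P}$ and lifts of a regular system of parameters of $\widehat{Q}$ define a ring section $\widehat{Q}\to\widehat{P}$. Put $N_1=N\otimes_{P'}\widehat{P}\in\D(\widehat{Q})$, and use the section to form $V=\widehat{P}\ot_{\widehat{Q}}N_1$. Then
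\[
Q\ot_{P'}V\cong\widehat{Q}\ot_{\widehat{P}}V\cong N_1
\]
in $\D(Q)$. By Lemma \ref{lem:closure}(1), $N_1$ is $\nu$-tame over $A'$.

For $M'\in\D(A')$ we have $\HH^*(C'_j(M',N_1))=\HH^*(C'_j(M',N))\otimes_{P'}\widehat{P}$, and $\HH^*(C'_j(M',N))$ is a $Q$-module. The bound $\nu$ does not depend on the maximal ideal, so faithful flatness shows that $N$ is $\nu$-tame over $A'$. Finally $C_j(M,N)\cong C'_j(M\otimes_AA',N)$ for $M\in\D(A)$, so $N$ is $\nu$-tame over $A$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\K$ be a quasi-excellent ring which has finite Krull dimension or contains a field. Let $(A,\fa)$ be formally essentially of finite type and of finite flat dimension over $\K$. Then
\[
A\ot_{A\hot_{\K}A}(M\hot_{\K}N)\cong\LL_{\fa}(M\ot_AN)\quad\text{for all }M,N\in\D(A)
\]
if and only if $\codim A_{\fp}=\codim\K_{\fp\cap\K}$ for all primes $\fp\not\supseteq\fa$.
\end{cor}
\begin{proof}
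The ring $A/\fa$ is quasi-excellent, and it is finite dimensional if $\K$ is. Combine Theorem \ref{thm:all}, Lemma \ref{lem:pres}(3) and Proposition \ref{prop:equiv}.
\end{proof}

\begin{rem}
If $\K$ is a field, $\mathbb{Z}$, or a complete discrete valuation ring, then finite flat dimension is automatic, and the condition says that $A$ is regular outside $V(\fa)$. For a complete local ring $A$ with maximal ideal $\fa$, it says that $A$ has at most an isolated singularity.
\end{rem}

\begin{rem}
The passage from uniform annihilation to bounded generation in Theorem \ref{thm:all} is a relative analogue of a result of Iyengar and Takahashi \cite{IT} on annihilators of Ext.
\end{rem}

\section{Necessity of the hypotheses}\label{sec:exa}

We first show that Theorem \ref{thm:bounded} needs a finiteness condition on $A/\fa$, and that Corollary \ref{cor:main} needs finite flat dimension.

\begin{exa}\label{exa:CQ}
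Let $\K=\mathbb{Q}$, $A=\mathbb{C}[[t]]$, $\fa=(t)$, $M=A^{(\mathbb{N})}$ and $N=A$. By (C4), $A\hot_{\K}A$ is the ring $\widehat{R}=(\mathbb{C}\otimes_{\mathbb{Q}}\mathbb{C})[[t_1,t_2]]$, and $M\hot_{\K}N$ is the module $X$ of null sequences in $\widehat{R}$. The source of $\HH^0(\theta_{M,N})$ is $X/\Delta X$, where $\Delta=\ker(\widehat{R}\to A)$.

Choose algebraically independent $c_n\in\mathbb{C}$, and derivations $\partial_j$ of $\mathbb{C}$ with $\partial_jc_n=\delta_{jn}$. The sequence $\xi$ with entries $\xi_n=t_1^n(c_n\otimes1-1\otimes c_n)$ is killed by $\HH^0(\theta_{M,N})$. The derivations $\partial_j\otimes1$, followed by $\widehat{R}\to A$, define an $\widehat{R}$-linear map $\Delta\to A^{\mathbb{N}}$ which sends the $\xi_n$ to linearly independent elements. So the $\xi_n$ lie in no finitely generated subideal of $\Delta$, and $\xi\notin\Delta X$. Thus $\theta_{M,N}$ is not an isomorphism.
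\end{exa}

\begin{exa}
Let $k$ be a field, $\K=k[\epsilon]/(\epsilon^3)$, $P=\K[[t]]$, $A=P/(\epsilon^2)$ and $\fa=(t)$. All local rings of $\K$ and of $A$ have embedding codimension one. However, $J=\epsilon^2P$ is free of rank one over $P/\epsilon P$. So Proposition \ref{prop:obstruction} applies with $a=t$, $\fc_m=\epsilon P$, $h_m=\epsilon^2$ and $\phi_m(\epsilon^2)=1$.
\end{exa}

The last theorem concerns the two hypotheses on $\K$ in Corollary \ref{cor:main}. The construction adapts those of Nagata \cite[Appendix A1]{Na} and Hochster \cite{Ho1}; the excellence of Nagata's ring is due to Tanaka \cite{Ta}. The ideals used in case (II) are modelled on Hochster's unliftable module \cite{Ho2}.

\begin{thm}\label{thm:counter}
There exist a noetherian domain $\K$ and a flat algebra $(A,\fa)$, formally essentially of finite type over $\K$, such that $\codim A_{\fp}=\codim\K_{\fp\cap\K}=\codim P_{\fp}$ for all primes $\fp$ of $A$, but $\theta_{M,N}$ is not an isomorphism for some $M\in\D^+_{\mrm{f}}(A)$ and some module $N$. One can take $\K$ to be either
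\begin{enumerate}
\item[(I)] a three-dimensional $\mathbb{Q}$-algebra whose local rings are all excellent, or
\item[(II)] an excellent regular ring of infinite dimension.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: the ring $\K$.}
Take a variable $g$. For each $i\ge1$ take a block of variables consisting of a finite set $\mathbf{x}_i$ and two further variables $y_i,w_i$. Define a ring $Z$ and polynomials $\rho_i\in Z[g,\mathbf{x}_i]$ as follows, where $p_i$ is the $i$-th prime number:
\begin{enumerate}
\item[(I)] $Z=\mathbb{Q}$, $\mathbf{x}_i=\{x_i\}$ and $\rho_i=gx_i+x_i^{2i+2}$.
\item[(II)] $Z=\mathbb{Z}$, $\mathbf{x}_i$ has $2(p_i^2-1)$ elements, and $\rho_i=g-p_i$.
\end{enumerate}
Put
\[
R=Z[g,\mathbf{x}_i,y_i,w_i:i\ge1]/(y_iw_i-\rho_i:i\ge1),\qquad\fm_i=(g,\mathbf{x}_i,y_i,w_i)R.
\]
For any $Z[g]$-algebra $D$, the ring $D[\mathbf{x}_j,y_j,w_j]/(y_jw_j-\rho_j)$ is free over $D[\mathbf{x}_j]$ on $1$ and the positive powers of $y_j$ and $w_j$. If $D$ is a domain and $\rho_j\ne0$ in $D[\mathbf{x}_j]$, it embeds in $D[\mathbf{x}_j,y_j^{\pm1}]$. It follows that $0$, $gR$ and the $\fm_i$ are prime ideals, and that $y_j\notin\fm_i$ for $j\ne i$. Also $R/gR$ is free over $Z$ with a basis of monomials. Looking at a nonzero coordinate, we see that an element outside $gR$ lies in only finitely many $\fm_i$.

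Suppose that an ideal $\fd$ is contained in no $\fm_i$. Choose $u\in\fd\setminus gR$, and then $v\in\fd$ outside the finitely many $\fm_i$ that contain $u$. Choose $j$ such that $u\notin\fm_j$ and the $j$-th block occurs in neither $u$ nor $v$. Then $u+y_jv\notin\fm_j$. For $i\ne j$, the freeness above shows that $u+y_jv\in\fm_i$ would force $u,v\in\fm_i$, which is false. So $\fd$ is not contained in $\bigcup_i\fm_i$.

Let $\K$ be the localization of $R$ at the complement of $\bigcup_i\fm_i$. By the last paragraph, its maximal ideals are the $\fm_i\K$. To describe $\K_{\fm_i}$, eliminate $w_j$ for $j\ne i$, and let $Y$ be the set of all variables $\mathbf{x}_j,y_j$ with $j\ne i$.
\begin{enumerate}
\item[(I)] $\K_{\fm_i}$ is the local ring at the origin of the hypersurface $y_iw_i=gx_i+x_i^{2i+2}$ over the field $\kappa_i=\mathbb{Q}(Y)$.
\item[(II)] $\K_{\fm_i}$ is the localization of $\mathcal{O}_i[\mathbf{x}_i,y_i,w_i]$ at $(p_i,\mathbf{x}_i,y_i,w_i)$, and $g=p_i+y_iw_i$. Here $\mathcal{O}_i=\mathbb{Z}[Y]_{(p_i)}$ is a discrete valuation ring of characteristic zero, with residue field $\kappa_i=\mathbb{F}_{p_i}(Y)$.
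\end{enumerate}
All these local rings are excellent.

The only primes of $\K$ contained in $g\K$ are $0$ and $g\K$. Any other prime contains some $u\notin g\K$. The ring $\K/u\K$ is semilocal and locally noetherian, hence noetherian. So all primes are finitely generated, and $\K$ is noetherian by Cohen's theorem. It is a G-ring, since its local rings are.

In case (II), the rings $\K$ and $\K/g\K$ are regular domains of characteristic zero. Every other quotient of $\K$ by a prime is a semilocal G-ring, and hence is J-2 by \cite[Theorem 76]{Mat}. Nagata's criterion \cite[Theorem 73]{Mat} now shows that $\K$ is J-2. Being regular, $\K$ is excellent.

\emph{Step 2: the algebra $A$.}
Let $f=z^2-g\in\K[z]$, and put
\[
A_0=\K[z]/(f),\qquad A=A_0[[t]],\qquad\fa=(t).
\]
Then $A$ is flat over $\K$. In case (II) the ring $A_0$ is regular, because $g$ is a regular parameter of each $\K_{\fm_i}$. In case (I), the Jacobian criterion shows that the hypersurfaces $yw=gx+x^{2i+2}$ and $yw=z^2x+x^{2i+2}$ are singular exactly at the origin. So $\K$ and $A_0$ both have embedding codimension one at maximal ideals, and zero at other primes. In both cases the finite map $\K\to A_0$ preserves embedding codimension. As $A_0[t]$ is a G-ring, the map $A_0\to A$ is regular. The required equalities of codimensions now follow from Lemma \ref{lem:pres}.

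Use the presentation given by $S=\K[z,t]$ and $\fb=(f,t)$. Then $J=fP$ is free of rank one. In Step 3 we find an ideal $\fd_i\subseteq\K$ containing $g$, and an element $b_i\in\K$, such that for $\fc_i=(z,\fd_i)P$ we have
\begin{equation}\label{eqn:need}
b_if\in\fc_i^2\qquad\text{and}\qquad b_i^{\,i}\notin\fd_i.
\end{equation}
Since $P/\fc_i=(\K/\fd_i)[[t]]$, Proposition \ref{prop:obstruction} then applies with $a=t$, $h_i=b_if$, $\phi_i(f)=1$ and $N=\bigoplus_iP/\fc_i$. This will prove the theorem.

\emph{Step 3: the ideals.}
Fix $i$, and omit it from the names of the variables. In case (I) take $\fd_i=(g,y,w,x^{i+1})$ and $b_i=x$. Then $xf=xz^2-yw+x^{2i+2}\in\fc_i^2$, and $\K/\fd_i=\kappa_i[x]/(x^{i+1})$. So (\ref{eqn:need}) holds.

In case (II) put $p=p_i$ and $d=p^2-1$, and write $\mathbf{x}_i=\{u_1,v_1,\dots,u_d,v_d\}$. Let $e_k$ be the $k$-th elementary symmetric polynomial in $u_1v_1,\dots,u_dv_d$. Take
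\[
\fd_i=(g,y,w,e_1,u_1^2,v_1^2,\dots,u_d^2,v_d^2),\qquad b_i=(p-1)!\,e_p.
\]
Modulo the elements $u_j^2v_j^2$ we have $e_1^p\equiv p!\,e_p=pb_i$. Hence $pb_i\in\fd_i^2$, and $b_if=b_i(z^2-yw-p)\in\fc_i^2$.

Finally, $\K/\fd_i=H/e_1H$, where $H=\kappa_i[\mathbf{x}_i]/(u_j^2,v_j^2:1\le j\le d)$. In $H$ we have $e_ke_l=\binom{k+l}{k}e_{k+l}$. Therefore $e_1^p=0$, whereas
\[
e_1^{p-1}e_p^{p-1}=\frac{(p^2-1)!}{(p!)^{p-1}}\,e_d\ne0,
\]
because the numerator and the denominator both have $p$-adic valuation $p-1$. So $e_p^{p-1}\notin e_1H$. As $i\le p-1$, this proves (\ref{eqn:need}).
\end{proof}

\begin{thebibliography}{AFH}

\bibitem[Ao]{Ao} K. Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. \textbf{780} (2021), 133--138.

\bibitem[Av]{Av} L. L. Avramov, \emph{Infinite free resolutions}, in: Six Lectures on Commutative Algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

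\bibitem[AFH]{AFH} L. L. Avramov, H.-B. Foxby and B. Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Ch]{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[Ho1]{Ho1} M. Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[Ho2]{Ho2} M. Hochster, \emph{An obstruction to lifting cyclic modules}, Pacific J. Math. \textbf{61} (1975), 457--463.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

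\bibitem[IT]{IT} S. B. Iyengar and R. Takahashi, \emph{Annihilation of cohomology and decompositions of derived categories}, Homology Homotopy Appl. \textbf{16} (2014); arXiv:1405.5299.

\bibitem[KS]{KS} K. Kurano and K. Shimomoto, \emph{Ideal-adic completion of quasi-excellent rings (after Gabber)}, Kyoto J. Math. \textbf{61} (2021); arXiv:1609.09246.

\bibitem[Le]{Le} C. Lech, \emph{Inequalities related to certain couples of local rings}, Acta Math. \textbf{112} (1964), 69--89.

\bibitem[Lev]{Lev} G. Levin, \emph{Large homomorphisms of local rings}, Math. Scand. \textbf{46} (1980), 209--215.

\bibitem[Lu]{Lu} J. Lurie, \emph{Spectral Algebraic Geometry}, book manuscript, 2018.

\bibitem[Ma]{Ma} L. Ma, \emph{Lech's conjecture in dimension three}, Adv. Math. \textbf{322} (2017), 940--970.

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative Algebra}, second edition, Benjamin/Cummings, 1980.

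\bibitem[Na]{Na} M. Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem[PSY]{PSY} M. Porta, L. Shaul and A. Yekutieli, \emph{On the homology of completion and torsion}, Algebr. Represent. Theory \textbf{17} (2014), 31--67.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local Algebra}, Springer, 2000.

\bibitem[Sh1]{Sh1} L. Shaul, \emph{Adic reduction to the diagonal and a relation between cofiniteness and derived completion}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1602.03874.

\bibitem[Sh2]{Sh2} L. Shaul, \emph{Hochschild cohomology commutes with adic completion}, Algebra Number Theory \textbf{10} (2016), 1001--1029.

\bibitem[Sh3]{Sh3} L. Shaul, \emph{Completion and torsion over commutative DG rings}, Israel J. Math. \textbf{232} (2019), 531--588.

\bibitem[Ta]{Ta} H. Tanaka, \emph{Infinite dimensional excellent rings}, Comm. Algebra \textbf{47} (2019); arXiv:1706.02491.

\end{thebibliography}

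\end{document}
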